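# Convergence of the $1/m_b$ and $1/m_t$ Expansion of the Weak Mixing Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract**

We carry the expansion of the Cabibbo-Kobayashi-Maskawa matrix in inverse top and bottom masses to all orders. The direct series about a rank one mass matrix can diverge however small the remainder is. We prove that a regrouped series converges whenever $\mu^2/m^2<(m_s^2-m_d^2)/(m_s^2+m_d^2)$, and likewise for the up-type quarks. Here $m$ is the length of the dominant column of the mass matrix and $\mu$ is the norm of the other columns. The constant cannot be increased, and the criterion extends to any number of light and heavy states. For one heavy family, every coefficient is a single residue. Each off-diagonal element of the diagonalizing rotations, however small, then has a relative truncation error bounded by a universal function of one parameter. The bounds are evaluated with the measured masses and for Fritzsch-type matrices.

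PACS number(s): 12.15.Ff, 12.15.Hh

---

The wide spread of the quark masses is still unexplained, but it offers a natural way to calculate the Cabibbo-Kobayashi-Maskawa (CKM) matrix without choosing a texture. Yao [1] wrote the up-type and down-type mass matrices as

$$M=\bar m\,|r\rangle\langle s|+\epsilon{\cal M},\qquad M'=\bar m'\,|r\rangle\langle s'|+\epsilon'{\cal M}',\tag{1}$$

with unit vectors $r,s,s'$ and counting parameters $\epsilon,\epsilon'$ whose physical value is one. He obtained the CKM matrix to first order. Dominant terms of rank one had appeared earlier in radiative models [2]. We ask when such an expansion converges, and what error is made by stopping at a given order. The difficulty is that the light families are degenerate in the starting approximation, so the series is exposed to small denominators. Numerical values and a comparison for Fritzsch-type matrices are left to the Appendices.

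Much is known about the first few terms. Hall and Rašin [3] diagonalized hierarchical matrices perturbatively, and Yang [4] has recently estimated the next-to-leading corrections. Formal recursions to all orders exist for the seesaw expansion [5] and for its improved form in a block triangular basis [6]. Von Gersdorff and Modesto [7] have rigorous absolute error bounds for $3\times3$ matrices, in a scheme whose higher approximations use powers of $MM^\dagger$ rather than a series in inverse masses. In matrix analysis there are relative estimates for the large coupling limit [8], and weighted sufficient conditions for convergence with remainders bounded in norm [9]. The regrouping used below is in the spirit of Refs. [4,6]. What is new, to our knowledge, is the optimal convergence criterion and the relative error bounds for individual elements at every order.

Let us first see why the series in $\epsilon$ has to be regrouped. Take $r=s=(0,0,1)$ and positive $b,c,u$ in

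$${\cal M}=\begin{pmatrix}0&0&b\\0&u&0\\0&c&0\end{pmatrix}.$$

The lightest quark is massless, and its left-handed vector is exactly

$$y=\Big(1,\ \frac{\epsilon bc}{u\bar m},\ -\frac{\epsilon b}{\bar m}\Big)\Big[1+\frac{\epsilon^2b^2(u^2+c^2)}{u^2\bar m^2}\Big]^{-1/2}.\tag{2}$$

If the other mass matrix is diagonal, the second component is a first order contribution to the Cabibbo angle. This is the familiar seesaw term [3,4], and it is absent from Eqs. (5) and (9) of Ref. [1]. Moreover, the radius of convergence in $\epsilon$ is $u\bar m/(b\sqrt{u^2+c^2})$. It falls below one when $u<bc/\bar m$, which can happen with ${\cal M}/\bar m$ as small as we please.

We therefore set $\epsilon=1$ and keep the whole column $M|s\rangle$ in the dominant term. Define

$$H(t)={\cal H}+\frac1t\,M|s\rangle\langle s|M^\dagger,\qquad {\cal H}=M(1-|s\rangle\langle s|)M^\dagger .\tag{3}$$

Then $H(1)=MM^\dagger$, and ${\cal H}$ is the subtracted Hamiltonian of Ref. [1]. Each power of $t$ counts two inverse powers of the heavy mass.

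It costs little to allow $n$ light and $h$ heavy states, with $N=n+h$. Replace $|s\rangle\langle s|$ by the projector on an $h$-dimensional right-handed subspace on which $M$ is injective. Take its image under $M$ as the heavy left-handed subspace. Singular value decompositions of the two diagonal blocks give

$$M=\begin{pmatrix}a&0\\C&B\end{pmatrix},\qquad X=\begin{pmatrix}a\\C\end{pmatrix},\qquad H(t)=XX^\dagger+\begin{pmatrix}0&0\\0&B^2/t\end{pmatrix},\tag{4}$$

with $a$ and $B$ diagonal, $0\le a_1\le\dots\le a_n$ and $B_i>0$. We call this left-handed basis $e_1,\dots,e_N$ and put

$$\alpha=a^2,\qquad m=\min_iB_i,\qquad \mu=\|X\|>0,\qquad \delta=\mu^2/m^2,$$

where $\|\cdot\|$ is the operator norm. The only property of $C$ that we need is

$$\alpha+C^\dagger C\le\mu^2 .\tag{5}$$

When the $\alpha_j$ are distinct, define

$$T_{jk}=\frac{\alpha_k(\mu^2-\alpha_j)}{\alpha_k-\alpha_j}\quad(j<k),\qquad T=\max\Big(\mu^2,\ \max_{j<k}T_{jk}\Big),\qquad x=\frac{T}{m^2}.\tag{6}$$

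We shall prove the following.

*The light eigenvalues and normalized eigenvectors of $H(t)$ are holomorphic in the disc $|t|<1/x$. For $h=1$ so is the heavy eigenvector. Further, let $m_1<\dots<m_n$ be the $n$ smallest physical masses, and let $q=\max_j m_j^2/m_{j+1}^2$, with $q=0$ if $n=1$. If*

$$\frac{\mu^2}{m^2}<\frac{1-q}{1+q},\tag{7}$$

*then the $\alpha_j$ are distinct and*

$$x\le\frac{\delta}{1-q(1+\delta)}<1,\tag{8}$$

*so that the series converge at $t=1$ to the physical squared masses and eigenvectors.*

For the down-type quarks the right side of Eq. (7) is $(m_s^2-m_d^2)/(m_s^2+m_d^2)$. The size of $m_s$ relative to $\mu$, which spoiled Eq. (2), does not enter.

The proof confines each light eigenvalue to a region of its own. Let $D=\{\omega:|2\omega-1|\le1\}$ be the closed disc with diameter $[0,1]$. It has three elementary properties. A nonzero $\omega$ belongs to $D$ exactly when ${\rm Re}(1/\omega)\ge1$. For $k,k'\ge0$ we have $kD+k'D=(k+k')D$. Two points of $kD$ differ by at most $k$. In steps (i)–(iv) we fix a complex $t\neq0$ such that $w=m^2/t$ obeys $|w|>T$.

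(i) The matrix $H(t)-\mu^2/2$ is the sum of the normal matrix ${\rm diag}(0,B^2/t)$ and of $XX^\dagger-\mu^2/2$, whose norm is at most $\mu^2/2$. By the Bauer-Fike theorem [10], its eigenvalues lie within $\mu^2/2$ of those of the normal part. Every eigenvalue of $H(t)$ is thus in $\mu^2D$ or in one of the heavy discs $B_i^2/t+\mu^2D$. The heavy discs do not meet $\mu^2D$, because $|B_i^2/t|\ge|w|>\mu^2$.

(ii) Put $d=(\mu^2-\alpha)^{1/2}$ and $\kappa=\lambda/(w-\lambda)$, and define the compact sets

$$\Omega_j=\{\lambda\in\mu^2D:\ \alpha_j-\lambda\in\kappa\,d_j^2\,D\}.\tag{9}$$

Note that $\alpha_j\in\Omega_j$. We claim that every eigenvalue $\lambda\in\mu^2D$ lies in some $\Omega_j$.

Let $(\xi,\eta)$ be its eigenvector and let $v=a\xi+C^\dagger\eta$. The eigenvalue equations read

$$av=\lambda\xi,\qquad Cv+(B^2/t-\lambda)\eta=0.$$

If $v=0$, they give $\eta=0$, $a\xi=0$ and $\lambda=0$, so that $\lambda=\alpha_1\in\Omega_1$. Otherwise we eliminate $\xi$ and $\eta$ from $\lambda v$ and find

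$$(\alpha-\lambda)v=\kappa\,C^\dagger QC\,v,\qquad Q=(w-\lambda)(B^2/t-\lambda)^{-1}.\tag{10}$$

The diagonal matrix $Q$ satisfies

$$\frac1{Q_i}=1+\frac{B_i^2/m^2-1}{1-\lambda/w}.$$

The real part is at least one, since $|\lambda|<|w|$. Hence $\|2Q-1\|\le1$.

By Eq. (5) we may write $C=Yd$ with $\|Y\|\le1$. The matrix

$$E=2Y^\dagger QY-1=Y^\dagger(2Q-1)Y-(1-Y^\dagger Y)$$

has norm at most one, because it is the compression of ${\rm diag}(2Q-1,-1)$ by the isometry with blocks $Y$ and $(1-Y^\dagger Y)^{1/2}$. Equation (10) now becomes

$$Lv=\tfrac12\kappa\,dEd\,v,\qquad L=\alpha-\lambda-\tfrac12\kappa d^2 .$$

Suppose $\lambda$ is in no $\Omega_j$. Then $|L_j|>\frac12|\kappa|d_j^2$ for every $j$. So $L$ is invertible and $dv=(\frac12\kappa d^2L^{-1})E\,dv$, where the bracket has norm less than one. This forces $dv=0$, then $Lv=0$, and finally $v=0$, a contradiction.

(iii) The $\Omega_j$ are disjoint. Suppose that, for some $j<k$ and $\omega,\omega'\in D$,

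$$\alpha_j-\lambda=\kappa\omega d_j^2,\qquad \alpha_k-\lambda=\kappa\omega'd_k^2 .$$

Here $\lambda\ne0$, since $\alpha_j\neq\alpha_k$. Multiply the first equation by $\alpha_k$ and the second by $\alpha_j$, subtract, and divide by $\kappa(\alpha_k-\alpha_j)$. Using $\alpha_jd_k^2/(\alpha_k-\alpha_j)=T_{jk}-\mu^2\ge0$, we obtain

$$w=\big[\lambda+(T_{jk}-\mu^2)\,\omega'\big]-T_{jk}\,\omega.\tag{11}$$

The bracket lies in $\mu^2D+(T_{jk}-\mu^2)D=T_{jk}D$, and so does $T_{jk}\omega$. Thus $|w|\le T_{jk}$, contrary to our choice of $t$.

(iv) Replace $C$ by $\sigma C$ with $0\le\sigma\le1$, keeping $\mu$ fixed. Equation (5) still holds and the regions are unchanged. The eigenvalues move continuously within the $\Omega_j$ and the union of the heavy discs, which are disjoint compact sets. At $\sigma=0$ they are the $\alpha_j$ and the $B_i^2/t$. Each $\Omega_j$ therefore contains exactly one eigenvalue $\lambda_j(t)$, counted with algebraic multiplicity.

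(v) Condition (9) is closed in $(t,\lambda)$, so uniqueness makes $\lambda_j(t)$ continuous. Being simple, it is holomorphic for $0<|t|<1/x$, together with its projector $P_j(t)$. As $t\to0$ we have $\kappa\to0$ and $\lambda_j\to\alpha_j$, and the eigenvalue equations show that the eigenvector tends to the direction $e_j$.

Rellich's theorem states that the eigenprojectors of a holomorphic matrix family which is hermitian for real $t$ are holomorphic near the real axis [11]. Applied to $tH(t)$, it shows that $P_j$ is regular at $t=0$. The linear equation

$$\dot y_j=\dot P_j\,y_j,\qquad y_j(0)=e_j,$$

where the dot means $d/dt$, then has a holomorphic solution in the whole disc. From $P_j\dot P_j=\dot P_j(1-P_j)$ it follows that $P_jy_j=y_j$, and that $y_j$ has unit length for real $t$. For $h=1$ the same construction applies to $P_N=1-\sum_{j\le n}P_j$.

For $0<t<1/x$ the $\lambda_j$ are real, never cross, and lie below the heavy eigenvalues. Hence $\lambda_j(1)=m_j^2$ if $x<1$.

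(vi) It remains to pass to the physical masses. For $\delta<1$ we have

$$m_j^2\le\alpha_j\le(1+\delta)\,m_j^2.\tag{12}$$

Relative bounds of this kind go back to Mathias and Stewart [12], and we include a short proof. The first inequality is Cauchy interlacing, since $\alpha$ is a diagonal block of $MM^\dagger$.

For the second, take $\lambda=m_j^2\le\mu^2<m^2$. The heavy block $B^2-\lambda$ of $M^\dagger M-\lambda$ is positive. Its Schur complement therefore has at least $j$ nonpositive eigenvalues. By Eq. (5), this complement obeys

$$\alpha-\lambda-\lambda\,C^\dagger(B^2-\lambda)^{-1}C\ \ge\ \frac{m^2\alpha-\lambda(m^2+\mu^2-\lambda)}{m^2-\lambda}.$$

The $j$-th diagonal element on the right must then be nonpositive, which gives Eq. (12).

Under Eq. (7) it follows that $\rho\equiv\max_j\alpha_j/\alpha_{j+1}\le q(1+\delta)<1$. Equation (6) gives $T\le\mu^2/(1-\rho)$. This yields Eq. (8) and completes the proof.

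Two consequences are immediate. First, ${\rm Re}\,\lambda_j(t)\ge0$ in the disc, so Carathéodory's lemma [13] bounds the coefficient of $t^p$ in $\lambda_j$ by $2\alpha_jx^p$. Second, if $B$ is replaced by $B/t^{1/2}$ in $M$ and $M^\dagger$, their two products have the same characteristic polynomial. Step (v) then applies to the right-handed light vectors as series in $t^{1/2}$. This covers the transposed block form used for vector-like quarks [6].

We now show that *the constant in Eq. (7) is the best possible. For every $0<q<1$ and every $\delta_0>(1-q)/(1+q)$, there is a three-family matrix with $m_1^2/m_2^2=q$ and $\delta<\delta_0$ whose eigenvector series diverges at $t=1$.*

We use a simple test. If the series for all three eigenvectors converged at $t=1$, the eigenvalues $y_k(t^\star)^\dagger H(t)y_k(t)$ would be holomorphic for $0<|t|<1$. The discriminant of the characteristic polynomial would be a perfect square there. A simple zero of the discriminant in this region therefore proves divergence.

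At one extreme, let both light masses be very small. Take $B=1$, $a=\gamma\,{\rm diag}(\sqrt\rho,1)$ and $C=(c_1,c_2)$ with $c_1,c_2>0$. With $\lambda=\gamma^2\ell$, the characteristic equation is

$$(1-t\gamma^2\ell)(\ell-\rho)(\ell-1)+t\ell\,[c_1^2(\ell-1)+c_2^2(\ell-\rho)]=0.\tag{13}$$

At $\gamma=0$ its discriminant in $\ell$ is $[1+t(c_1^2+c_2^2)]^2$ times

$$(1-\rho)^2+2t(1-\rho)(c_1^2-\rho c_2^2)+t^2(c_1^2+\rho c_2^2)^2 .$$

It has the simple nonreal zeros

$$t_\pm=-\frac{1-\rho}{(c_1\pm i\sqrt\rho\,c_2)^2},\qquad |t_\pm|<\frac{1-\rho}{c_1^2}.\tag{14}$$

Choose $c_1^2$ above $(1-q)/(1+q)$ and below both $\delta_0$ and $(1-q)/q$. Then $\rho_0=q(1+c_1^2)$ obeys $\rho_0<1$ and $(1-\rho_0)/c_1^2<1$. Both inequalities persist for $\rho$ in a small closed interval $I$ around $\rho_0$.

For $\gamma=c_2=0$ and $t=1$, the ratio of the two light roots is $\rho/(1+c_1^2)$. It is below $q$ at one end of $I$ and above $q$ at the other. Now take $c_2>0$ small, and afterwards $\gamma>0$ small. The inequalities at the ends survive, and $\delta\le c_1^2+c_2^2+\gamma^2<\delta_0$. By Rouché's theorem the simple zeros remain in $0<|t|<1$, uniformly on $I$. By continuity some $\rho\in I$ gives exactly the ratio $q$, which proves the claim. If the other mass matrix is diagonal, the divergent series is that of the CKM matrix itself.

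At the other extreme, keep any $a_1<a_2<\mu$ and take $C=(0,c)$ with $c^2=\mu^2-a_2^2$. Only the second and third states mix. Their discriminant has simple zeros at $m^2/t=-(c\pm ia_2)^2$, that is, at $|t|=m^2/\mu^2$. So even with $a_1$ and $a_2$ prescribed, $T$ cannot be lowered below $\mu^2$, which is at least $(1-\rho)T$.

We turn to the coefficients and the errors, for one heavy family and any $n$. Rephasing the light fields makes $C=(c_1,\dots,c_n)$ nonnegative. The matrix $U_{jk}=\langle e_j|y_k\rangle$ is then real orthogonal for real $t$, and the CKM matrix is

$$V=U^T\,V^0\,U',\qquad V^0_{ij}=\langle e_i|e'_j\rangle .\tag{15}$$

The matrix $V^0$ is exactly unitary and carries all the phases. For three families it requires only one $2\times2$ diagonalization in each sector. When Eq. (7) holds in both sectors, the double series for $V$ converges absolutely. No alignment of the two sectors has been assumed.

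Put $z=t/m^2$ and $\beta_j=a_jc_j$. A state with $\beta_j=0$ does not mix, and we leave its row and column out of $U$. Define

$$f(\lambda)=\lambda-\|C\|^2-\sum_{j\le n}\frac{\beta_j^2}{\lambda-\alpha_j},\qquad \psi_j=\frac{\beta_j}{\lambda-\alpha_j}\ \ (j\le n),\qquad \psi_N=1,$$

so that $f'=\sum_{j\le N}\psi_j^2$. The eigenvalue problem takes the usual secular form [14],

$$f(\lambda_k)=\frac1z,\qquad U_{jk}=\frac{\psi_j(\lambda_k)}{\sqrt{f'(\lambda_k)}}.\tag{16}$$

We set $\alpha_N=\infty$ and choose the root so that $\sqrt{f'}/\psi_k\to1$ at $\alpha_k$. Near $\alpha_k$ the function $z=1/f(\lambda)$ is a local coordinate. Changing variables in Cauchy's formula, as in Lagrange inversion, gives every order at once:

$$U=\sum_{p\ge0}z^p\,U^{(p)},\qquad U^{(p)}_{jk}=-\mathop{\rm Res}_{\lambda=\alpha_k}\ \psi_j\sqrt{f'}\,f^{\,p-1}\,d\lambda .\tag{17}$$

In particular $U^{(0)}=1$. The first correction $W=U^{(1)}/m^2$ is antisymmetric, with

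$$W_{jN}=\frac{a_jc_j}{m^2},\qquad W_{jk}=\frac{a_ja_k}{a_j^2-a_k^2}\,\frac{c_jc_k}{m^2}\quad(j\ne k;\ j,k\le n).\tag{18}$$

To compare with Ref. [1], restore $\epsilon$ in Eq. (1), with the light block of ${\cal M}$ nondegenerate. Then $U=1+O(\epsilon^2)$, and up to a phase

$$|e_3\rangle=|r\rangle+(\epsilon/\bar m)(1-|r\rangle\langle r|){\cal M}|s\rangle+O(\epsilon^2).$$

Thus $V^0$ alone reproduces the third row and column found there. It also contains the first order Cabibbo term of Eq. (2).

Our error bounds are as follows. *Let $x<1$, let $U^{[p]}$ be the series (17) through order $p$ at $t=1$, and put*

$$R_p=\frac{e\,(p+1)\,x^p}{(1-x)^2},\qquad e=2.718\ldots$$

*For $j\neq k$, the element $U_{jk}$ has the sign of $W_{jk}$, and*

$$\frac{1-x}{(1+x)^3}\,W_{jk}^2\ \le\ U_{jk}^2\ \le\ \frac{1+x}{(1-x)^3}\,W_{jk}^2.\tag{19}$$

*At every order $p\ge0$,*

$$|U_{jk}-U^{[p]}_{jk}|\le R_p\,|W_{jk}|\quad(j\neq k),\qquad |U_{kk}-U_{kk}^{[p]}|\le R_{p+1}.\tag{20}$$

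These constants do not depend on the number of families or on the size of the element.

To prove them, introduce the fractional linear functions $\chi_j=\beta_j^2/(\lambda-\alpha_j)$ and $\chi_N=-\lambda$, for which $\chi_j'=-\psi_j^2$. Equation (16) gives $d\lambda_k/dz=-1/(z^2f')$, and hence

$$U_{jk}^2=z^2\,\frac{d}{dz}\,\chi_j(\lambda_k(z)).\tag{21}$$

For $z\ne0$ no eigenvalue equals an $\alpha_j$ with $\beta_j\ne0$, because the characteristic polynomial takes there the value $-\beta_j^2\prod_{i\le n,\,i\ne j}(\alpha_j-\alpha_i)$. Also $\lambda_k(z)$ is one-to-one on $|z|<1/T$, since $z$ is recovered from it as $1/f$. Therefore $\chi_j(\lambda_k(z))$ is univalent in that disc. It is holomorphic for $j\ne k$, and equals $-1/z$ plus a holomorphic function for $j=k$. We use the variable $\zeta=Tz$, in which the disc has unit radius and the physical point is $\zeta=x$.

For $j\ne k$, Eq. (21) says that

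$$U_{jk}=t\,W_{jk}F(\zeta),\qquad F^2=g',\qquad F(0)=1,$$

where $g=\zeta+\dots$ is univalent and has real coefficients. Koebe's distortion theorem [13],

$$\frac{1-|\zeta|}{(1+|\zeta|)^3}\le|g'(\zeta)|\le\frac{1+|\zeta|}{(1-|\zeta|)^3},$$

gives Eq. (19). It also shows that $F$ stays positive on the real axis.

Such a $g$ has Robertson's representation [13] as an average of $\zeta/(1-2\zeta\cos\theta+\zeta^2)$ over a probability measure $\nu$. Consequently

$$g'(\zeta)=\int\frac{1-\zeta^2}{1-2\zeta\cos\theta+\zeta^2}\cdot\frac{d\nu(\theta)}{(1-\zeta e^{i\theta})(1-\zeta e^{-i\theta})}.$$

Consider a circle $|\zeta|=\sigma<1$. The first factor is the mean of the two numbers $(1+\zeta e^{\pm i\theta})/(1-\zeta e^{\pm i\theta})$, so its modulus is at most $(1+\sigma)/(1-\sigma)$. By the Schwarz inequality, the modulus of the second has a circular average of at most $1/(1-\sigma^2)$. Parseval's identity for $F=\sum F_l\zeta^l$ then gives

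$$\sum_l|F_l|^2\sigma^{2l}\le\frac1{(1-\sigma)^2}.\tag{22}$$

For $j=k$ we take $F=U_{kk}$. Equation (21) reads $F^2=-\zeta^2G'$, where $G=1/\zeta+\sum_{l\ge0}b_l\zeta^l$ is univalent. The area theorem [13] states that $\sum l|b_l|^2\le1$. With the Schwarz inequality it gives $|F^2-1|\le\sigma^2/(1-\sigma^2)$ on the circle, so Eq. (22) holds again.

In both cases the choice $\sigma=l/(l+1)$ gives $|F_l|\le e(l+1)$. Hence $\sum_{l\ge p}|F_l|x^l\le R_p$, which proves Eq. (20).

The bounds pass directly to the CKM matrix. Let $\Delta$ and $\Delta'$ be the matrices formed by the right sides of Eq. (20) in the two sectors. With moduli and inequalities taken element by element, Eq. (15) gives

$$\big|V-U^{[p]T}V^0U'^{[p]}\big|\le\big(|U^{[p]}|+\Delta\big)^T|V^0|\big(|U'^{[p]}|+\Delta'\big)-|U^{[p]}|^T|V^0|\,|U'^{[p]}| .\tag{23}$$

This last bound is absolute rather than relative, since the terms in Eq. (15) may cancel.

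In conclusion, the $1/m_b$ and $1/m_t$ expansion becomes a convergent series once the dominant column of each mass matrix is kept whole and Eq. (7) is met. That condition involves the light masses only through their ratios, holds for any number of heavy states, and has the best possible constant. For one heavy family, Eq. (17) gives all the terms and Eqs. (19), (20) and (23) bound the errors. With several heavy states we have proved convergence and bounded the mass coefficients, but we have no counterpart of Eq. (20) for the mixing.

## Appendices:

*Experimental input*

We use the running parameters at 1 TeV [15], as tabulated in the second paper of Ref. [7]:

$$\frac{m_d}{m_s}\approx0.052,\qquad \frac{m_s}{m_b}\approx0.0193,\qquad \frac{m_u}{m_c}\approx0.002,\qquad 1-|V_{tb}|^2\approx0.0018 .$$

(i) For the down-type quarks $q\approx0.0027$, and Eq. (7) holds for $\mu/m<0.997$. The up-type condition is weaker still. In the variables of Eq. (1) we have $\mu\le\|{\cal M}\|$ and $m\ge\bar m-\|{\cal M}\|$. The regrouped series therefore converges for every matrix with the observed light mass ratio and $\|{\cal M}\|\le0.499\,\bar m$.

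(ii) The data allow much smaller remainders. Take $r$ and $s$ to be the top quark vectors, and ${\cal M}'=(1-|r\rangle\langle r|)M'$. Then Eq. (1) holds with $\|{\cal M}\|=m_c$ and

$$\|{\cal M}'\|^2\le{\rm tr}\,{\cal M}'{\cal M}'^\dagger\le m_d^2+m_s^2+m_b^2(1-|V_{tb}|^2)<(0.047\,m_b)^2 .$$

(iii) Consider then any down-type matrix with $\mu\le0.05\,m_b$. Equation (3) gives $m^2\ge m_b^2-\mu^2$, so $x<0.0026$. Using $c_j\le\mu$, $c_1c_2\le\mu^2/2$ and Eq. (12) in Eq. (18), we find

$$|W_{12}|<7\times10^{-5},\qquad |W_{13}|<6\times10^{-5},\qquad |W_{23}|<10^{-3}.$$

By Eq. (19), each off-diagonal element of $U'$ equals its first order value to within $0.6\%$. By Eq. (20), one more order reduces this relative error to less than $6\times10^{-5}$.

*Fritzsch-type matrices*

Reference [1] contrasts its expansion with hermitian matrices of the form

$$M=\begin{pmatrix}0&u&0\\u^\star&k&b\\0&b^\star&A\end{pmatrix}.$$

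With $s=(0,0,1)$ we have $m^2=A^2+|b|^2$ and $\mu^2\le2|u|^2+k^2+|b|^2$. Equation (7) is met whenever

$$(1+q)(2|u|^2+k^2)+2q|b|^2<(1-q)A^2 .$$

The element $b$ enters only with the small weight $2q$, and it may even exceed $A$.

The original Fritzsch matrix [16], with $k=0$, does not fit the observed mixing, but it allows an exact comparison of the two series. After rephasing, $u$ and $b$ are positive and the eigenvalues are $m_1,-m_2,m_3$. Thus

$$A=m_1-m_2+m_3,\qquad u^2A=m_1m_2m_3,\qquad S\equiv u^2+b^2=m_3(m_2-m_1)+m_1m_2 .$$

For the direct series we multiply $u$ and $b$ by $\epsilon$. The eigenvalues $\Lambda$ of $M/\epsilon$ obey

$$\Lambda^3-(A/\epsilon)\Lambda^2-S\Lambda+(A/\epsilon)u^2=0 .$$

With $\tau=u^2/S$ and $Z=A^2/(\epsilon^2S)$, the discriminant is

$$S^3\big[4\tau Z^2+(1+18\tau-27\tau^2)Z+4\big].$$

At $Z=-1/(4\tau)$ the bracket equals $(27\tau-2)/4$. This is negative, since $\tau\approx10^{-3}$ for the down-type masses. The bracket therefore has a simple zero with $Z<-1/(4\tau)$. By the discriminant test used above, the radius of convergence in $\epsilon$ is less than

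$$\frac{2uA}{S}<\frac{2\sqrt{m_dm_s}}{m_s-m_d}\approx0.48 ,$$

and the direct series diverges at the physical point.

For the regrouped series, the first two columns of $M$ are orthogonal, so $\mu^2=S$ and $\delta=S/(A^2+b^2)\approx0.019$. The same matrix then has a convergent expansion with $x<0.02$.
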